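\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Diophantine tuples of affine transformations]
{Almost every tuple of affine transformations of the line is Diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}
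\keywords{solvable Lie groups, Diophantine property, small values of polynomials, geometry of numbers}

\begin{document}

\begin{abstract}
We prove that almost every tuple of affine transformations of the real or
complex line, or of isometries of the plane, is Diophantine. In particular, a
word of length $l$ in its elements is either trivial or at distance at least
$A^{-l}$ from the identity. We also find the Hausdorff dimension of the set
of exceptions. In the one parameter family studied by Varj\'u this dimension
is $0$, with no restriction on the modulus of the parameter. As a
consequence, every connected metabelian Lie group is Diophantine.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group with a left-invariant Riemannian metric, and let
$g_1,\ldots,g_d\in G$. Write $W_l$ for the set of products of at most $l$
factors taken from $g_1^{\pm1},\ldots,g_d^{\pm1}$, and put
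\[
\delta_l:=\min\{\dist(g,1):g\in W_l,\ g\neq1\}.
\]
The tuple is called Diophantine if $\delta_l\ge|W_l|^{-\beta}$ for some
$\beta>0$ and all large $l$. When $|W_l|$ grows exponentially, this amounts to
a bound $\delta_l\ge e^{-Al}$. The group $G$ is called Diophantine if, for
each $d\ge1$, almost every $d$-tuple is.

The notion goes back to Gamburd, Jakobson and Sarnak \cite{GJS}, who asked
whether almost every pair in $\SU(2)$ has this property. The question is
related to spectral gaps by the work of Bourgain and Gamburd \cite{BG}.
Kaloshin and Rodnianski \cite{KR} obtained the almost sure bound
$\delta_l\ge e^{-Al^2}$ in $\SO(3)$, by a method that applies to other
groups too. Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS1}
characterized the nilpotent Lie groups that are Diophantine. They showed that
the metabelian ones are, and that there are counterexamples of derived
length~$3$.

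Much less has been known for solvable groups that are not nilpotent. Varj\'u
\cite{Var} considered the pair
\begin{equation}\label{eq:pair}
u\mapsto xu,\qquad u\mapsto u+1
\end{equation}
in the group $\Aff(\C)$ of affine transformations of the complex line. He
proved that the parameters with $|x|\neq1$ for which it is not Diophantine
form a set of Hausdorff dimension $0$. His argument covers neither $|x|=1$
nor pairs without a translation. Whether $\Aff(\R)$ and the group
${\rm O}(2)\ltimes\R^2$ of isometries of the plane are Diophantine is stated
as an open problem in the introduction of \cite{ABRS2}. There are also
separation results for semigroups with a contraction property, due to Hochman
\cite{Hoc} and to Solomyak and Takahashi \cite{ST}. These do not allow the
inverses of the generators.

This paper removes both restrictions from Varj\'u's theorem and solves the
problem of \cite{ABRS2}. All dimensions below are real.

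\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] The set of $x\in\C\setminus\{0\}$ for which the pair
\eqref{eq:pair} is not Diophantine has Hausdorff dimension $0$.
\item[(b)] Let $d\ge2$. The set of tuples in $G^d$ that are not Diophantine
has Hausdorff dimension $\dim G^d-2$ if $G=\Aff(\C)$, and $\dim G^d-1$ if
$G=\Aff(\R)$ or $G={\rm O}(2)\ltimes\R^2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:meta}
Every connected metabelian Lie group is Diophantine.
\end{cor}

The nilpotent case of the corollary is due to \cite{ABRS1}, and the examples
in that paper show that derived length $2$ cannot be replaced by $3$. We do
not determine the best exponent $\beta$, and we prove nothing about $\SU(2)$.

From \cite{Var} we take the strategy of counting the polynomials that are
small on a common disk. The use of covolumes of sublattices is in the spirit
of Kleinbock and Margulis \cite{KM}, with the notion of stability of Stuhler
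\cite{Stu} and Grayson \cite{Gra}. The one deep input is a converse to
Minkowski's theorem, quoted below as Theorem~\ref{thm:cover}.

\section{Outline}

We first translate the problem into one about Laurent polynomials. Vectors
are measured in the maximum norm $|\cdot|$ unless we say otherwise. A
\emph{path of length $l$} is a sequence $0=a_0,a_1,\ldots,a_l$ in $\Z^d$ with
$|a_{i+1}-a_i|\le1$. Let $\cP_l$ be the set of non-zero Laurent polynomials
$\sum c_aX^a$ with integer coefficients that are supported on a path of
length $l$ and satisfy $\sum|c_a|\le l$. These sets increase with $l$, and
$|\cP_l|\le C^l$.

\begin{lem}\label{lem:words}
Let $g_j(u)=x_ju+y_j$ for $1\le j\le d$. If $|x_j|=1$ for all $j$, we also
allow generators $g_j(u)=x_j\bar u+y_j$. If a word of length at most $l$
preserves orientation, then its value is
\[
u\mapsto x^au+\sum_{j=1}^d\big(P_j(x)y_j+Q_j(x)\bar y_j\big),
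\]
where $|a|\le l$ and $P_j,Q_j\in\cP_l\cup\{0\}$. The data $a,P_j,Q_j$ depend
only on the word and on which generators reverse orientation. If none does,
then $Q_j=0$. For the pair \eqref{eq:pair} the value is
$u\mapsto x^au+P(x)$ with $P\in\cP_l\cup\{0\}$ in one variable.
\end{lem}

\begin{proof}
Appending $g_j^{\pm1}$ on the right changes the $j$th coordinate of the
exponent of the linear part by $\pm1$. It adds $\pm x^ay_j$ or
$\pm x^a\bar y_j$ to the constant term, where $a$ is the exponent before or
after the step. The successive exponents form a path. For \eqref{eq:pair},
the second generator leaves the exponent unchanged.
\end{proof}

Call $x\in(\C\setminus\{0\})^d$ \emph{$A$-good} if $|f(x)|\ge e^{-Al}$ for all
$l\ge1$ and $f\in\cP_l$, and \emph{good} if it is $A$-good for some $A$.
Everything will follow from the next statement.

\begin{thm}\label{thm:poly}
Let $\Lambda\subset\C$ be a real subspace of dimension $\nu\in\{1,2\}$. The
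set of $z\in\Lambda^d$ for which $(e^{z_1},\ldots,e^{z_d})$ is not good has
Hausdorff dimension at most $\nu(d-1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Changing the signs of the $x_j$ does not affect goodness. So in each case
Theorem~\ref{thm:poly} lets us assume that $x$ is good. Since
$X^a-1\in\cP_{l+1}$ for $0<|a|\le l$, words with $a\neq0$ are then at
distance at least $e^{-O(l)}$ from $1$. In case (a) the same holds for words
with $P\neq0$.

In case (b), consider a word with $a=0$ for which some $P_j$ or $Q_j$ is
non-zero. It is a translation by $\ell_x(y)$, where $\ell_x$ is real-linear.
Restrict $(x,y)$ to a compact set, fix $A$, and let $A'$ be large. Cover the
$A$-good points by balls of radius $e^{-A'l}$ with $A$-good centres. The norm
of $\ell_x$ is at least $e^{-Al}$ at the centre of a ball, and $\ell_x$ varies
by at most $e^{(C-A')l}$ on the ball. Hence $|\ell_x(y)|\le e^{-A'l}$ confines
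$y$ to the $e^{(A+C-A')l}$-neighbourhood of a subspace of codimension $\nu$
that depends only on the ball and the word. Here $\nu=2$ for $\Aff(\C)$ and
$\nu=1$ otherwise.

There are at most $C^l$ words. So the $(x,y)$ for which this inequality has a
solution for infinitely many $l$ form a set of dimension at most
$\dim G^d-\nu+C(A+1)/A'$. Letting $A'\to\infty$, we get the following.
\begin{equation}\label{eq:sep}
\parbox{0.84\textwidth}{Outside a set of dimension $\dim G^d-\nu$, the point
$x$ is good, and each word of length at most $l$ with non-zero data is at
distance at least $e^{-O(l)}$ from $1$.}
\end{equation}
Words with zero data are trivial, so $\delta_l\ge e^{-O(l)}$.

It remains to check exponential growth. One of $g_1,g_2,g_1g_2$ is an
orientation preserving word $g$ with $a\neq0$. One of
$[g_1,g_2],g_1^2,g_2^2$ is a non-trivial translation $\tau$, and in case (a)
we take the second generator for $\tau$. The $2^n$ products
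$\tau^{e_1}g\cdots\tau^{e_n}g$ with $e_i\in\{0,1\}$ are distinct, because a
good $x$ is not a zero of any non-zero integer Laurent polynomial. This
proves (a) and the upper bounds in (b).

For the lower bounds, fix an irrational $\theta$ such that
$|q\theta-p|\le e^{-q^2}$ for infinitely many integers $p,q$. Let $g_1,g_2$
be orientation preserving and non-commuting. In $\Aff(\C)$ and
${\rm O}(2)\ltimes\R^2$, impose $x_1=e^{2\pi i\theta}$ and put $g=g_1^q$. In
$\Aff(\R)$, impose $0<x_1\neq1$ and $x_2=x_1^\theta$, and put
$g=g_2^qg_1^{-p}$. Then $[g,[g_1,g_2]]$ is a word of length $O(q)$ whose value
is a non-zero translation of size $O(e^{-q^2})$. These tuples are not
Diophantine, and they form a set of codimension $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meta}]
By \cite{ABRS1} we may assume that the Lie algebra $\mathfrak g$ of $G$ is not
nilpotent. The operators ${\rm ad}\,\xi$ commute on the abelian ideal
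$\mathfrak a=[\mathfrak g,\mathfrak g]$ and are not all nilpotent there. So
there are non-zero real-linear maps $\ell:\mathfrak a\to\C$ and
$\chi:\mathfrak g\to\C$ with $\ell([\xi,\xi'])=\chi(\xi)\ell(\xi')$ for
$\xi'\in\mathfrak a$. Choose $\xi_0$ with $\chi(\xi_0)\neq0$, and extend
$\ell$ to $\mathfrak g$ by $\ell(\xi)=\ell([\xi_0,\xi])/\chi(\xi_0)$. By the
Jacobi identity, $(\chi,\ell)$ is a homomorphism to the Lie algebra of
$\Aff(\C)$. Its image is $\Lambda\times\Lambda'$, where
$\Lambda=\chi(\mathfrak g)$ and $\Lambda'=\ell(\mathfrak a)$ are non-zero.

The corresponding group of maps $u\mapsto xu+y$, with $x\in e^\Lambda$ and
$y\in\Lambda'$, has trivial centre. So it is a quotient of $G$, and not only
of the universal cover of $G$. The proof of \eqref{eq:sep} shows that its
conclusion holds for almost every tuple in this quotient. By Magnus's theorem
\cite{Mag}, a word with zero data lies in the second derived subgroup of the
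free group, so it is trivial in $G$. The quotient map is Lipschitz, hence
$\delta_l\ge e^{-O(l)}$ for almost every tuple in $G$. For $d\ge2$ the growth
is exponential, as above. For $d=1$ it suffices to note that
$|x^n-1|\ge c(x)n^{-2}$ for almost every $x\in e^\Lambda$.
\end{proof}

We turn to Theorem~\ref{thm:poly}. Near a simple zero, the set where
$|f|<e^{-Al}$ is so thin that we can sum over all of $\cP_l$. Near a cluster
of $k$ zeros its width is about $e^{-Al/k}$, and we can afford only
$e^{O(l/k)}$ polynomials. In \cite{Var} the required count comes from
Jensen's formula: off the unit circle, $k$ zeros force a coefficient of size
$e^{ck}$. On the circle, or in several variables, polynomials with small
coefficients can vanish to high order, and the count is false.

Our substitute has two steps. If too many polynomials are small on one ball,
then a whole subspace of small covolume consists of small functions
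(Proposition~\ref{prp:many}). Such subspaces can vanish to high order at only
few points (Proposition~\ref{prp:rare}). To see why, zoom in on one of these
points. At each scale where the set of such points branches, a certain
minimal covolume changes by a definite amount, while integrality bounds the
total change.

We now set up the notation. We regard Laurent polynomials as functions of
$z\in\C^d$ through $X^a=e^{\ip az}$, where $\ip az=\sum a_jz_j$. It suffices
to work in a compact set $Y\subset\Lambda^d$, and to assume that
\[
\text{either }\Lambda=i\R,\quad\text{or }Y\cap(i\R)^d=\emptyset.
\]
Fix $Y$ and $\e\in(0,1/10)$. Positive constants $C,c$ depend only on $d,Y,\e$
and may change from line to line. We put
\[
\a=\frac1{24(d+1)},\qquad t_*=\lceil l^{12\a}\rceil .
\]

Let $\|f\|$ be the Euclidean norm of the coefficients of $f$, and let
$B(z,\rho)$ be the closed polydisk of radius $\rho$ around $z$. For a
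polynomial $f\neq0$ and a finite dimensional space $U\neq0$ of polynomials,
define
\[
\phi_{f,z}(t)=-\log\sup_{B(z,e^{-t})}|f|,\qquad
\phi_{U,z}(t)=\min_{f\in U,\ \|f\|=1}\phi_{f,z}(t).
\]
These functions are non-decreasing, and concave by the three circles theorem.
For the polynomials and spaces considered below, they are at least $-Cl$ at
$t=0$.

A \emph{rational subspace} is a finite dimensional complex space spanned by
integer Laurent polynomials. Given a Hermitian norm $N$ on such a space $V$,
let $h_N(V)$ be half the logarithm of the Gram determinant of a $\Z$-basis of
the integer points of $V$. We omit the subscript when $N=\|\cdot\|$, and note
that $h(V)\ge0$. We say that $U$ is \emph{$s$-light for $N$} if
\[
h_N(U)-h_N(U')\le s\dim(U/U')\quad\text{for all rational }U'\subset U.
\]
A non-zero rational subspace is \emph{$k$-admissible} if it is
$(d+3)\log k$-light for $\|\cdot\|$ and supported in the $4k$-neighbourhood of
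a path of length $l$. It is then $k'$-admissible for all $k'\ge k$.

We need two elementary lemmas, which are proved in Section~\ref{sec:elem}.

\begin{lem}\label{lem:start}
There is a constant $C_0$ such that the following holds for large $l$. Let
$z\in Y$ and $t\le l^{1/(d+1)}/\log l$. Then $\phi_{f,z}(t)\le C_0l$ for all
$f\in\cP_l$, and $\phi_{U,z}(t)\le C_0l$ for all $l$-admissible $U$.
\end{lem}

\begin{lem}\label{lem:flat}
Let $A\ge2$, $t\ge0$ and $f\in\cP_l$. The set
\[
Z(f,t)=\Big\{z\in Y:\sup_{B(z,e^{-t})}|f|\ge\max(10|f(z)|,e^{-Al})\Big\}
\]
can be covered by $(Al)^Ce^{\nu(d-1)t}$ polydisks of radius $e^{-t}$.
\end{lem}

In the next two propositions, $k_0$ is a sufficiently large constant, $t$ is
an integer with $t_*\le t\le l/k_0$, and $k=\lceil l/t\rceil$.

\begin{prp}\label{prp:many}
There is a constant $C_1$ with the following property. Let $z\in Y$ and
$\tau\in\R$. If more than $e^{C_1t}$ polynomials $f\in\cP_l$ satisfy
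$\phi_{f,z}(t-1)\ge\tau$, then there is a $k$-admissible $U$ with
$\phi_{U,z}(t)\ge\tau-C_1l$.
\end{prp}

\begin{prp}\label{prp:rare}
Call $z\in Y$ \emph{exceptional at scale $t$} if there is a $k$-admissible
$U$ with
\[
\phi_{U,z}(t)\le(C_0+1)l,\qquad
\phi_{U,z}(t+1)-\phi_{U,z}(t)\ge k^{1-\a/2}.
\]
The set of such points can be covered by $e^{(\nu(d-1)+5\e)t}$ polydisks of
radius $e^{-t}$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Choose an integer $A_1$ with $|\cP_l|\le e^{\e A_1l}$ for all $l$. Then
choose $A_2$ large, then $A$ large, and let $l$ be large. Let $Y_l$ be the set
of $z\in Y$ such that $|f(z)|\le e^{-Al}$ for some $f\in\cP_l$.

For such $z$ and $f$, let $T\le A_1l$ be the largest integer with
$\phi_{f,z}(T)\le Al/2$. Then $z\in Z(f,T)$, and
$T\ge l^{1/(d+1)}/(2\log l)$ by Lemma~\ref{lem:start}. By
Lemma~\ref{lem:flat}, the points with $T=A_1l$ are covered by
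$e^{(\nu(d-1)+2\e)T}$ polydisks of radius $e^{-T}$.

Suppose that $T<A_1l$, and put $t=\lfloor T/A_2\rfloor$, so that
$t_*\le t\le l/k_0$. Fix an $e^{-t}$-net of $Y$ with at most $Ce^{2dt}$
points, and take $z'$ in the net with $|z-z'|\le e^{-t}$. Since
$\phi_{f,z}(T+1)>Al/2$, concavity gives
\[
\phi_{f,z'}(t-1)\ge\phi_{f,z}(t-2)\ge\tau:=\frac{Al}{4A_2}-Cl.
\]
Consider first the points $z'$ of the net at which at most $e^{C_1t}$
polynomials satisfy this inequality. Together they account for at most
$e^{\e T}$ polynomials, as $A_2$ is large. The corresponding points $z$ are
again covered by $e^{(\nu(d-1)+2\e)T}$ polydisks of radius $e^{-T}$.

At any other $z'$, Proposition~\ref{prp:many} gives an admissible $U$ such
that $\phi=\phi_{U,z'}$ satisfies $\phi(t)>(C_0+1)l$, as $A$ is large. On the
other hand $\phi(t_*)\le C_0l$. Compare $\phi$ with
\[
\psi(t')=C_0l+l(t'/l)^{\a/3}.
\]
There is an integer $t'\in[t_*,t)$ with $\phi(t')\le\psi(t')$ and
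$\phi(t'+1)>\psi(t'+1)$. Since $k_0$ is large,
$\psi(t'+1)-\psi(t')\ge\lceil l/t'\rceil^{1-\a/2}$. Thus $z'$ is exceptional
at scale $t'$, and $|z-z'|\le e^{-t'}$.

By Proposition~\ref{prp:rare}, we have shown that $Y_l$ has a cover that
contains, for each integer $T\ge t_*$, at most $e^{(\nu(d-1)+6\e)T}$
polydisks of radius $2e^{-T}$. As $\sum_l\sum_{T\ge t_*}e^{-\e T}<\infty$,
the set $\limsup Y_l$ has dimension at most $\nu(d-1)+7\e$. All other points
of $Y$ are good, and $\e$ was arbitrary.
\end{proof}

\section{Finding an admissible subspace}

\subsection{}\label{sec:elem}
We start with Lemmas \ref{lem:start} and \ref{lem:flat}. The first is a
several variable form of the fact that polynomials with small coefficients
cannot have zeros of very high order; compare \cite{BEK}.

\begin{proof}[Proof of Lemma \ref{lem:start}]
By Minkowski's theorem, an $l$-admissible space contains a non-zero integer
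polynomial of norm at most $l^C$. So it suffices to treat integer polynomials
$f\neq0$ supported in $[-5l,5l]^d$ with $\|f\|\le l^C$.

Let $\mu\ge e^{-Cl}$ be the maximum of $|e^{\ip az}|$ over the support of
$f$. It is attained at a vertex of the Newton polytope. The Mahler measure of
a polynomial is at least the modulus of any vertex coefficient, so the mean
of $\log|f(z+i\theta)|$ over $\theta\in(\R/2\pi\Z)^d$ is at least $\log\mu$.
Also $|f(z+i\theta)|\le l^C\mu$. Put $\rho=l^{-1/(d+1)}$. Averaging over
$|\theta|\le\rho$, and estimating each term of $f$ trivially, we get
\[
\sup_{B(z,\rho)}|f|\ge\mu\exp(-C\rho^{-d}\log l),\qquad
\sup_{B(z,e\rho)}|f|\le l^C\mu\exp(Cl\rho).
\]
By concavity, the slope of $\phi_{f,z}$ beyond $\log(1/\rho)$ is at most
$Cl^{d/(d+1)}\log l$. The claim follows.
\end{proof}

For an ordinary polynomial $P$ on $\C^d$, write $|P|_\infty$ for its maximum
on $B(0,1)$. If $\deg P\le D$, then Newton's interpolation formula at the
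point $(1,\ldots,1)$ gives
\begin{equation}\label{eq:grid}
|P|_\infty\le C^D\max\{|P(v)|:v\in\{1,\ldots,D+1\}^d\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Take a Taylor polynomial $P$ of $f$, of degree $D\le CAl$, with
$|f-P|\le e^{-Al}/100$ on the $3$-neighbourhood of $Y$. Let $z\in Z(f,t)$, and
let $z'\in\Lambda^d$ satisfy $|z'-z|\le e^{-t}/100$. The Schwarz lemma gives
$\sup_{B(z',2e^{-t})}|P|>2|P(z')|$. Ignoring a null set, we assume that
$P(z')\neq0$.

Some homogeneous part $P_j$ of $P$ at $z'$, with $j\ge1$, then satisfies
$|P_j|_\infty\ge(e^t/4)^j|P(z')|$. By \eqref{eq:grid} there is
$v\in\{1,\ldots,D+1\}^d$ with $|P_j(v)|\ge(ce^t)^j|P(z')|$. Therefore
$\zeta\mapsto P(z'+\zeta v)$ has a zero of modulus at most $CDe^{-t}$.

For each $v$, we apply Fubini's theorem along the translates of $\Lambda v$.
It shows that the $e^{-t}/100$-neighbourhood of $Z(f,t)$ in $\Lambda^d$ has
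measure at most $(Al)^Ce^{-\nu t}$. This implies the lemma.
\end{proof}

\subsection{}
Next we collect some facts from the geometry of numbers. If
$N(f)^2=N_0(f)^2+|Tf|_2^2$ for a linear map $T$ to a Hermitian space, and
$\lambda_p$ are the singular values of $T$ on $(V,N_0)$, then
\begin{equation}\label{eq:sing}
h_N(V)=h_{N_0}(V)+\frac12\sum_p\log(1+\lambda_p^2).
\end{equation}

\begin{lem}\label{lem:light}
\begin{enumerate}
\item[(i)] If $U$ is $s$-light for $N$, and $N'\le e^{s'}N$ on $U$, then $U$
is $(s+s')$-light for $N'$.
\item[(ii)] If $U$ is $s$-light for $N$, then for every rational $V$,
\[
h_N(V+U)-s\dim(V+U)\le h_N(V)-s\dim V.
\]
\item[(iii)] If $V\neq0$ and $h_N(V)\le s\dim V$, then $V$ contains a non-zero
subspace that is $s$-light for $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $h_N(U)-h_N(U')$ is the logarithmic covolume of the quotient
lattice for the quotient norm. This gives (i). The isomorphism
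$U/(U\cap V)\to(U+V)/V$ maps one quotient lattice into the other and does not
increase norms. Hence $h_N(U+V)-h_N(V)\le h_N(U)-h_N(U\cap V)$, which gives
(ii). For (iii), take a non-zero $U\subset V$ of least dimension with
$h_N(U)\le s\dim U$.
\end{proof}

\begin{thm}[\cite{RS} with \cite{KL}; \cite{LRR}]\label{thm:cover}
Let $\Gamma\subset\R^n$ be a lattice all of whose sublattices, of any rank,
have determinant at least $1$. Then every point of $\R^n$ is within Euclidean
distance $C\sqrt n$ of the dual lattice $\Gamma^*$, where $C$ is absolute.
\end{thm}

Regev and Stephens-Davidowitz \cite[Section 6]{RS} proved this for stable
lattices, that is when $\det\Gamma=1$, assuming the slicing conjecture. That
conjecture is now a theorem of Klartag and Lehec \cite{KL}. The general case
follows from the canonical filtration of $\Gamma^*$: its quotients are stable
lattices scaled by factors at most $1$, and the square of the covering radius
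is subadditive along it. Letwin, Reis and Rothvoss \cite[Theorem 1.2]{LRR}
give an independent proof, with $C=\sqrt{2e/\pi}$. We need only a crude
consequence, for which the spectral comparison in \cite{LRR} could also be
used.

\begin{lem}\label{lem:count}
For $\Gamma$ as above and $R>0$, the number of points of $\Gamma$ of
Euclidean norm at most $R$ is at most $2\binom{n+j}{j}$ for every integer
$j\ge CR\sqrt n$.
\end{lem}

\begin{proof}
The characters $\xi\mapsto e^{2\pi i\ip\g\xi}$ with $\g\in\Gamma$ are
orthonormal for the uniform probability measure on the Voronoi cell of
$\Gamma^*$. By Theorem~\ref{thm:cover} and Taylor's formula, those with
$|\g|_2\le R$ are uniformly within $1/2$ of polynomials of degree less than
$j$ on this cell. So their projections to the space of such polynomials have
squared norm at least $3/4$. These squared norms add up to at most the
dimension of the space.
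\end{proof}

\subsection{}
We shall group paths according to their shape at a coarse resolution.

\begin{lem}\label{lem:coarse}
For each integer $1\le m\le l$ there is a family $\cO_m$ of at most $C^{l/m}$
sets $\Omega\subset\Z^d$ with the following properties. Each $\Omega$ has at
most $Clm^{d-1}$ elements and lies in the $4m$-neighbourhood of a path of
length $l$. The $m$-neighbourhood of every such path lies in some $\Omega$.
\end{lem}

\begin{proof}
Round the points $a_0,a_m,a_{2m},\ldots$ of a path to $m\Z^d$, and take the
$3m$-neighbourhood of the result. Each rounded point has at most $5^d$
possible successors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:many}]
Put $s=(d+3)\log k$, and define $N(f)^2$ to be $\|f\|^2$ plus $e^{2\tau}$ times
the mean of $|f|^2$ over $B(z,e^{1-t})$. For $\Omega\in\cO_k$, the restriction
of $N$ makes $\Z^\Omega$ a Euclidean lattice.

Suppose that for every $\Omega$, each sublattice $\Gamma\subset\Z^\Omega$ has
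determinant at least $e^{s\,{\rm rank}\,\Gamma}$. We count the $f\in\cP_l$
supported in $\Omega$ with $\phi_{f,z}(t-1)\ge\tau$. At most $l/k^2$
coefficients of $f$ exceed $k^2$ in modulus. With $j=\lceil l/k^2\rceil$,
there are at most $k^{Cj}$ choices for their positions and values. If two of
our polynomials agree in these, then their difference satisfies
$N^2\le4k^2l+4$. We apply Lemma~\ref{lem:count} to the lattice scaled by
$e^{-s}$. Here $R\sqrt n\le Cl/k^3$, so there are at most
$2\binom{|\Omega|+j}{j}\le k^{Cj}$ such differences. Since $j\log k\le Ct$ and
$|\cO_k|\le C^t$, the total count is at most $e^{Ct}$.

So if $C_1$ is large, some sublattice has smaller determinant. A positive
Hermitian matrix has determinant at most that of its real part. Hence
Lemma~\ref{lem:light}(iii) gives a non-zero $U\subset\C^\Omega$ that is
$s$-light for $N$. It is $k$-admissible by Lemma~\ref{lem:light}(i).

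It remains to bound $|f(y)|$ for $f\in U$ with $\|f\|=1$ and
$y\in B(z,e^{-t})$. Let $Tg$ be the Taylor expansion of $g$ at $y$ in
$\C[w]/(w_1^k,\ldots,w_d^k)$, and put
\[
N'(g)^2=\|g\|^2+e^{2\tau-2C'l}|Tg|_2^2.
\]
As $kt\le2l$, Cauchy's estimates give $N'(X^ag)\le N(g)$ for all
$a\in\{0,\ldots,k-1\}^d$, if $C'$ is a large constant. So the spaces $X^aU$
are $s$-light for $N'$. By Lemma~\ref{lem:light}(ii), their sum $V$ satisfies
$h_{N'}(V)\le s\dim V\le Cslk^{d-1}$.

The $k^d$ unit vectors $X^af$ lie in $V$. The determinant of their images
under $T$ has modulus $|f(y)|^{k^d}\prod_a|e^{\ip ay}|$, because the matrix
$(a^\g/\g!)_{a,\g}$ has determinant $\pm1$. From \eqref{eq:sing} and
$h(V)\ge0$ we get
\[
k^d\big(\tau-C'l+\log|f(y)|-Ck\big)\le Cslk^{d-1}.
\]
Thus $|f(y)|\le e^{-\tau+Cl}$.
\end{proof}

\section{Bounding the number of exceptional points}

\subsection{}\label{sec:line}
This section proves Proposition~\ref{prp:rare}. Throughout, $k\ge k_0$ is
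large, and we use the parameters
\begin{gather*}
\kappa=\lceil k^{1-\a}\rceil,\qquad M=\lfloor\kappa/2\rfloor,\qquad
b=\lceil k^{1-4\a}\rceil,\\
\eta=\lceil b\log^2k\rceil,\qquad m=\lceil k\log k\rceil.
\end{gather*}
Note that $l\le kt\le2l$ and $t\ge k^{12\a}$. In particular
$bt\ge k^{1+8\a}$ and $4m\le l$. We write $o(t)$ for a quantity whose ratio
to $t$ tends to $0$ as $k\to\infty$.

Take a square lattice in $\Lambda$ of spacing $e^{-t}/10$, and call its $d$th
power the grid. A \emph{centre} is a point $y$ of the grid that is within
$e^{-t}/2$ of an exceptional point. It suffices to count the centres. For
each of them choose such a point $z$ and its space $U$, and write $U_y=U$ and
$\phi_y=\phi_{U,z}$. We have $|\phi_y|\le Cl$ on $[0,t]$, and by concavity
\begin{equation}\label{eq:slopes}
\phi_y'\ge k^{1-\a/2}\ \text{ on }[0,t],\qquad
\phi_y'\le Ck\ \text{ on }[\e t/2,t].
\end{equation}

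Unit vectors $f\in U_y$ are bounded by $e^{Cl}$ on $B(y,1)$. So we can fix an
integer $K$ with $k\le K\le Ck$ such that the following holds in any
orthonormal coordinates.
\begin{equation}\label{eq:tail}
\parbox{0.84\textwidth}{The terms of degree greater than $K$ in the Taylor
series of $f$ at $y$ have total modulus at most $e^{-\phi_y(t)-2\kappa t}$ on
the polydisk of radius $e^{-\e t/2}$.}
\end{equation}

Our first task is to find a line along which $U_y$ is not unusually small.

\begin{lem}\label{lem:direction}
For each centre $y$ there is $v\in\Z^d$ with $0<|v|\le k^2$ and the following
property. For every $\tau\in[\e t,(1-\e)t]$ there are a unit vector
$f\in U_y$ and $p\le K$ such that the coefficient $c_p$ of $\zeta^p$ in
$f(y+\zeta v/|v|_2)$ satisfies
\[
|c_p|e^{-p\tau}\ge e^{-\phi_y(\tau)-Cbt}.
\]
\end{lem}

\begin{proof}
Let $\tau_q=\e t+qbt/k$, for those integers $q\ge0$ that give a point of
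$[\e t,(1-\e)t]$. By \eqref{eq:slopes}, there is a unit vector of $U_y$ whose
maximum on $B(y,e^{-\tau_q})$ is at least $e^{-\phi_y(\tau_q)-Ck}$. By
\eqref{eq:tail}, one of its homogeneous parts $P_q$ at $y$ has degree
$p_q\le K$ and satisfies
\[
|P_q|_\infty e^{-p_q\tau_q}\ge e^{-\phi_y(\tau_q)-Ck}.
\]

The product of the $P_q$ has degree $D\le Ck^{1+4\a}$. The Mahler measure is
multiplicative and comparable to $|\cdot|_\infty$ up to a factor $C^{\deg}$,
so $\prod|P_q|_\infty\le C^D|\prod P_q|_\infty$. By \eqref{eq:grid} we can
choose $v$ with
\[
\prod_q|P_q(v/|v|_2)|\ge k^{-CD}\prod_q|P_q|_\infty .
\]
Each factor on the left is at most the corresponding $|P_q|_\infty$, and
$k^{CD}\le e^{bt}$. This proves the claim for $\tau=\tau_q$. Any other $\tau$
is within $bt/k$ of some $\tau_q$, and the claim follows from
\eqref{eq:slopes}.
\end{proof}

We divide the centres into classes according to the following data:
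\begin{itemize}
\item the vector $v$ and the complex line $\cL=y+\C v$;
\item a set $\Omega\in\cO_{4m}$ containing the $3m$-neighbourhood of the
support of $U_y$;
\item the integers $\lfloor\phi_y(\tau_q)/(bt)\rfloor$, with $\tau_q$ as in
the last proof.
\end{itemize}
Each of our lines contains at least $k^{-C}e^{\nu t}$ grid points within
distance $1$ of $Y$, so there are at most $k^Ce^{\nu(d-1)t}$ lines. There are
at most $C^{l/m}=e^{o(t)}$ sets $\Omega$, and at most $k^{Ck/b}=e^{o(t)}$
choices of the integers. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\text{each class contains at most $e^{4\e t+o(t)}$ centres.}
\end{equation}
From now on we consider only the centres in one class. Let $\Phi$ be one of
their functions $\phi_y$. By \eqref{eq:slopes}, all of them are within $Cbt$
of $\Phi$ on $[\e t,(1-\e)t]$.

\subsection{}
We identify $\cL$ isometrically with $\C$. Let $R=2^{\lceil\log^2k\rceil}$,
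and put
\[
t_i=\e t+i\log R,\qquad\rho_i=e^{-t_i},\qquad\sigma_i=e^{-\Phi(t_i)}
\qquad(0\le i\le I),
\]
where $I$ is maximal with $t_I\le(1-\e)t$. We take nested partitions of $\cL$
into squares of side $\rho_i$, called the squares of level $i$.

Complete $v_1=v/|v|_2$ to an orthonormal basis $v_1,\ldots,v_d$ of $\C^d$.
For $\zeta\in\cL$, let $j_\zeta f$ be the Taylor series of
$f(\zeta+w_1v_1+\cdots+w_dv_d)$ in the algebra
\[
\cH=\C[w_1,\ldots,w_d]/(w_1^M,w_2^b,\ldots,w_d^b),\qquad
r:=\dim\cH=Mb^{d-1}.
\]
For a multi-index $\g$, we write $|\g|$ for the sum of its entries. We give
$\cH$ the submultiplicative norms
$|\sum c_\g w^\g|_i=\sum|c_\g|\rho_i^{|\g|}$.

For $f\in U_y$, let $\tilde f$ be the part of the Taylor series of $f$ at $y$
in which the exponent of $w_1$ lies in $[\kappa,K]$. Then
$\zeta\mapsto j_\zeta\tilde f$ is an $\cH$-valued polynomial of degree at most
$K$. It vanishes at $y$ to order at least $\kappa/2$.

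\begin{lem}\label{lem:trunc}
Let $y$ be a centre and $0\le i\le I$. For all unit vectors $f\in U_y$ and all
$\zeta\in\cL$ within distance $3\rho_i$ of $y$,
\begin{equation}\label{eq:trunc}
|j_\zeta f|_i\le\sigma_ie^{Cbt},\qquad
|j_\zeta f-j_\zeta\tilde f|_i\le\sigma_ie^{-\kappa t}.
\end{equation}
Moreover, there is a unit vector $f\in U_y$ such that $|\tilde f|$ is at least
$\sigma_ie^{-Cbt}$ at some point of $\cL$ within distance $\rho_i$ of $y$.
\end{lem}

\begin{proof}
The first bound follows from Cauchy's estimates on $B(y,C\rho_i)$ and
\eqref{eq:slopes}. For the second, note that
$\phi_y(t)\ge\Phi(t_i)+5\kappa t$ by \eqref{eq:slopes}. The omitted terms with
exponent of $w_1$ greater than $K$ are bounded by \eqref{eq:tail}. The other
omitted terms that survive in $\cH$ have degree at most $2\kappa$. By Cauchy's
estimates on $B(y,e^{-t}/2)$, they contribute at most
$e^{-\phi_y(t)+3\kappa t}$.

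Finally, apply Lemma~\ref{lem:direction} with $\tau=t_i$. The term that it
provides is too large to be one of the omitted ones, so it occurs in
$\tilde f$. The last claim follows from Cauchy's estimate.
\end{proof}

\subsection{}
The next lemma says that a small space of polynomials cannot contain an
element that nearly vanishes to high order, except close to the zeros of
certain Wronskians. It is a quantitative form of an argument of P\'olya
\cite{Pol}; see also \cite{VP}. Here $\|p\|$ is again the Euclidean norm of
the coefficients.

\begin{lem}\label{lem:wronski}
Let $p_1,\ldots,p_n$ be linearly independent polynomials in one variable of
degree at most $K$, where $n\le K$. Let $|\xi_0|\le1$, and suppose that none
of the Wronskians $\Delta_j=W(p_1,\ldots,p_j)$, $j\le n$, vanishes in the disk
$|\xi-\xi_0|<1/R$. Then every $p$ in the span of the $p_j$ satisfies
\[
\|p\|\le(KR)^{CK}\max_{j<n}|p^{(j)}(\xi_0)|/j!.
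\]
\end{lem}

\begin{proof}
Denote the maximum on the right by $\mu$. Put $\Delta_0=1$ and
\[
g_j=\Delta_j'/\Delta_j-\Delta_{j-1}'/\Delta_{j-1},\qquad
L_j=(\partial-g_j)\cdots(\partial-g_1).
\]
By induction, $L_jp=W(p_1,\ldots,p_j,p)/\Delta_j$, so $L_np=0$. Since
$\deg\Delta_j\le K^2$, we have $|g_j|\le R_1:=4RK^2$ on the disk
$|\xi-\xi_0|\le1/(2R)$.

The functions $\omega_j=R_1^{-j}L_jp$ satisfy
$\omega_j'=g_{j+1}\omega_j+R_1\omega_{j+1}$ for $0\le j<n$, and $\omega_n=0$.
By Gronwall's inequality, $|p|\le e^2\max_j|\omega_j(\xi_0)|$ on the disk
$|\xi-\xi_0|\le1/R_1$.

For $j<n$, the value $\omega_j(\xi_0)$ does not change if we replace $p$ by
its Taylor polynomial of degree $n-1$ at $\xi_0$. This polynomial is bounded
by $2\mu$ on the disk of radius $1/(2R)$. Shrink the radius by $1/(2Rn)$ for
each factor of $L_j$. Cauchy's estimate then gives
$|\omega_j(\xi_0)|\le2^{j+1}\mu$. Thus the Taylor coefficients of $p$ at
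$\xi_0$ are at most $e^22^nR_1^K\mu$, and the lemma follows.
\end{proof}

\subsection{}
We now attach to each square a family of convex bodies in $\cH$. Put
$H=10dmr$, and let $u_j\in\cH$ be the jet at $\zeta$ of the function
$z\mapsto H(e^{z_j-\zeta_j}-1)$, where $\zeta_j$ is the $j$th coordinate of
$\zeta$ in $\C^d$. The element $u_j$ is nilpotent, it does not depend on
$\zeta$, and $|u_j|_i\le e^{-\e t/2}$ for all $i$.

Let $J$ be a square of level $i$ that contains a centre, and let $C_2$ be a
large constant. The \emph{generators} of $J$ are the following $\cH$-valued
functions of $\zeta$:
\begin{itemize}
\item the functions $u^\g j_\zeta f$, where $\g$ is a multi-index, $y\in J$ is
a centre, and $f\in U_y$ is a unit vector;
\item the $r$ constants $\sigma_ie^{-C_2bt}\rho_i^{-|\g|}w^\g$, where $w^\g$
runs through the monomials of $\cH$.
\end{itemize}
Replacing $f$ by $\tilde f$ in the first kind gives the \emph{truncated
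generators}. Let $\cE_J(\zeta)$ be the absolutely convex hull of the values
of the generators at $\zeta$. It contains the ball
\[
\cB_i=\{p\in\cH:|p|_i\le\sigma_ie^{-C_2bt}\},
\]
and it is mapped into itself by each $u_j$. It is also mapped into itself by
each $w_j$, since $w_j$ is a combination of the $\log(1+u_n/H)$ with
coefficients of modulus at most $1$. By \eqref{eq:trunc}, for $\zeta\in J$,
\begin{equation}\label{eq:error}
\text{truncation changes a generator by an element of }e^{-\kappa t/2}\cB_i.
\end{equation}

We also attach to $J$ two finite lists of polynomials on $\cL$.

For the first list, use the coordinate $\xi=(\zeta-\zeta_J)/\rho_i$, where
$\zeta_J$ is the midpoint of $J$. Consider the restrictions to $\cL$ of the
functions $\tilde f$, for the unit vectors $f\in U_y$ with $y\in J$. Choose
$p_1,p_2,\ldots$ among them so that $p_j$ maximizes the distance $D_j$ to the
span of its predecessors. Stop after $M$ steps, or earlier if this distance
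is $0$, in which case we put $D_M=0$. The first list consists of the
Wronskians $W(p_1,\ldots,p_j)$.

For the second list, consider the determinants of all $r$-tuples of truncated
generators. They form a compact set of polynomials of degree at most $rK$.
Choose from this set a basis $P_1,\ldots,P_n$ of its span that has maximal
volume. Then $1\le n\le rK+1$, and every determinant is a combination of the
$P_j$ with coefficients of modulus at most $1$.

Let $Z_J$ be the set of zeros of the polynomials in the two lists. It has at
most $k^C$ points. A centre $y\in J$ is called \emph{regular at level $i$} if
$i<I$ and $\dist(y,Z_J)\ge\rho_{i+1}$.

\begin{lem}\label{lem:regular}
Let $y$ be a centre, let $J_i$ be the square of level $i$ containing it, and
write $\cE_i=\cE_{J_i}(y)$. Suppose that $y$ is regular at level $i$.
\begin{enumerate}
\item[(i)] There is a basis $e_1,\ldots,e_r\in\cE_i$ of $\cH$ such that
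\[
\cE_i\subset\Big\{\sum c_pe_p:|c_p|\le1\Big\}.
\]
At least $r/2$ of its members have the form $u^\g j_yf$, where $|\g|\le Cb$
and $f$ is a unit vector in $U_{y'}$ for some centre $y'\in J_i$.
\item[(ii)] We have $\cE_{i'}\subset e^{-3\kappa}\cE_i$ for $i+2\le i'\le I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Note that $(KR)^{CK}\le e^{bt}$. By Lemma~\ref{lem:trunc}, there is a unit
vector $f\in U_y$ such that the restriction $p$ of $\tilde f$ to $\cL$
satisfies $\|p\|\ge\sigma_ie^{-Cbt}$ in the coordinate $\xi$. There is $p'$ in
the span of the $p_j$ with $j<M$ such that $\|p-p'\|\le D_M$. Since $p$
vanishes to order $\kappa>M$ at $y$, the first $M$ Taylor coefficients of $p'$
at $y$ are at most $C^KD_M$. Lemma~\ref{lem:wronski} gives
$\|p'\|\le e^{2bt}D_M$. Therefore
\[
D_1\ge\cdots\ge D_M\ge\sigma_ie^{-Cbt}.
\]
Apply Lemma~\ref{lem:wronski} again, to the span of $p_1,\ldots,p_M$. It shows
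that the matrix of the first $M$ Taylor coefficients of these polynomials at
$y$, in the coordinate $\xi$, has determinant of modulus at least
$(\sigma_ie^{-Cbt})^M$.

Let $p_j$ be the restriction of $\tilde f_j$. By \eqref{eq:error}, the $r$
vectors
\[
w_2^{\g_2}\cdots w_d^{\g_d}\,j_y\tilde f_j\qquad
(1\le j\le M,\ 0\le\g_2,\ldots,\g_d<b)
\]
lie in $2\cE_i$. In the basis $\rho_i^{-|\g|}w^\g$ their matrix is block
triangular. Each diagonal block is the above matrix of Taylor coefficients
multiplied by $\rho_i^{\g_2+\cdots+\g_d}\ge e^{-dbt}$.

Let $e_1,\ldots,e_r$ be values at $y$ of generators whose determinant in this
basis has maximal modulus. Cramer's rule gives the inclusion in (i). By the
last paragraph and \eqref{eq:trunc}, there is a constant $C_3$, independent of
$C_2$, such that
\[
|\det(e_1,\ldots,e_r)|\ge(\sigma_ie^{-C_3bt})^r,\qquad
|e_p|_i\le\sigma_ie^{C_3bt}.
\]
We take $C_2=4C_3$. The determinant is at most $\prod|e_p|_i$, so at most
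$r/2$ of the $e_p$ lie in $\cB_i$. The others are of the form $u^\g j_yf$, and
$|\g|\le Cb$ because $|u_j|_i\le e^{-\e t/2}$.

(ii) We have $|\cdot|_i\le e^{(M+db)(t_{i'}-t_i)}|\cdot|_{i'}$. Together with
the lower bound in \eqref{eq:slopes}, this gives
$\cB_{i'}\subset e^{-3\kappa}\cB_i$. It remains to treat the generators of
$J_{i'}$ of the first kind, which are also generators of $J_i$.

On the disk around $y$ of radius $\rho'=\rho_{i+1}/(2rK)$, each $|P_j|$ stays
within a factor $2$ of its value at $y$. Take the $P_j$ for which this value
is largest. It is the determinant of truncated generators
$\psi_1,\ldots,\psi_r$. By Cramer's rule, every truncated generator $\psi$ of
$J_i$ can be written on the disk as
\[
\psi(\zeta)=\sum_pc_p(\zeta)\psi_p(\zeta),\qquad|c_p(\zeta)|\le4(rK+1),
\]
with holomorphic $c_p$. If $\psi$ comes from a centre $y'\in J_{i'}$, then the
$c_p$ vanish to order at least $\kappa/2$ at $y'$. This point is within
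$2\rho_{i+2}$ of $y$, so the Schwarz lemma gives
\[
|c_p(y)|\le4(rK+1)(4rK/R)^{\kappa/2}\le e^{-4\kappa}/r.
\]
By \eqref{eq:error} we have $\psi_p(y)\in2\cE_i$, hence
$\psi(y)\in2e^{-4\kappa}\cE_i$. One more use of \eqref{eq:error} completes the
proof.
\end{proof}

\subsection{}
So far we have not used that the spaces $U_y$ are light. This property limits
the number of regular levels.

\begin{lem}\label{lem:few}
Each centre is regular at no more than $tk^{-\a}$ levels.
\end{lem}

\begin{proof}
Fix a centre $y\in\Lambda^d$, and keep the notation of
Lemma~\ref{lem:regular}. We first construct a polynomial $Q$ that is large at
$y$ but has small logarithmic mean on the unit torus. Let
$D=\lfloor m/\eta\rfloor$, and put
\begin{gather*}
S=\{a\in\Z^d:|a|\le D,\ |\re\ip ay|\le1\},\\
q(z)=\frac1{|S|}\sum_{a\in S}e^{\ip a{z-y}},\qquad Q=(e^6q)^\eta.
\end{gather*}
The pigeonhole principle gives $|S|\ge cD^{d-1}$, and $|S|\ge D^d$ if
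$\Lambda=i\R$. Integrals below are taken over the torus $(i\R/2\pi i\Z)^d$
with its probability measure. Since $\|q\|^2\le e^2/|S|$,
\[
\int\log^+|Q|\le\eta\int|e^6q|^2\le C\eta/|S|.
\]

Define a Hermitian norm by
\[
\|f\|_Q^2=\int\frac{|f|^2}{\max(1,|Q|^2)},
\]
and write $h_Q$ for the associated function $h_N$. Then $\|f\|_Q\le\|f\|$ and
$\|Qf\|_Q\le\|f\|$. Let $V\subset\C^\Omega$ be a rational subspace. Take a
basis $\varphi_p$ of $V$ that is orthonormal for $\|\cdot\|$ and orthogonal
for $\|\cdot\|_Q$. On the torus, $\sum|\varphi_p|^2\le|\Omega|$ by Bessel's
inequality. So Jensen's inequality gives
\begin{equation}\label{eq:lower}
\begin{split}
h_Q(V)&=h(V)+\sum_p\log\|\varphi_p\|_Q\\
&\ge-\sum_p\int|\varphi_p|^2\log^+|Q|\ge-C|\Omega|\eta/|S|.
\end{split}
\end{equation}

For a regular level $i$, let $\|\cdot\|_i$ be the Hermitian norm on $\cH$ in
which the basis of Lemma~\ref{lem:regular}(i) is orthonormal. The body
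$\cE_i$ lies between its balls of radii $r^{-1/2}$ and $r^{1/2}$. Put
$s=(d+3)\log k+1$, and define
\begin{gather*}
N_{i,\theta}(f)^2=\|f\|_Q^2+e^{2\theta}\|j_yf\|_i^2,\\
F_i(\theta)=\min_V\big(h_{N_{i,\theta}}(V)-s\dim V\big),
\end{gather*}
where $V$ runs through the rational subspaces of $\C^\Omega$. The minimum is
attained, since only finitely many $V$ have covolume below a given bound, and
$F_i$ is non-decreasing. We have $|S|\le Ck^{4d\a}\le\eta/s$, so
\eqref{eq:lower} and the choice $V=0$ give
\begin{equation}\label{eq:range}
-C|\Omega|\eta/|S|\le F_i(\theta)\le0.
\end{equation}
If $i$ and $i'\ge i+2$ are both regular, then
$\|\cdot\|_i\le re^{-3\kappa}\|\cdot\|_{i'}$ by Lemma~\ref{lem:regular}(ii).
Hence
\begin{equation}\label{eq:order}
F_i(\kappa)\le F_{i'}(-\kappa).
\end{equation}

We claim that if $i$ is regular, $a_0\in\Z^d$ satisfies $|a_0|\le m$, and
$\theta=-\re\ip{a_0}y$, then
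\begin{equation}\label{eq:gain}
F_i(\theta-3\eta)-F_i(\theta-4\eta)\ge r\eta/4.
\end{equation}
For $|a|\le3m$, the jet of $e^{\ip a{z-y}}$ at $y$ is
$E_a=\prod_j(1+u_j/H)^{a_j}$. The coefficients of $E_a-1$, as a series in the
$u_j$, have total modulus at most $(1-1/H)^{-3dm}-1\le1/(2r)$. Thus
\begin{equation}\label{eq:unit}
(E_a-1)\cE_i\subset\frac1{2r}\cE_i.
\end{equation}

Consider the spaces $X^aU_{y'}\subset\C^\Omega$, where $y'\in J_i$ is a centre
and
\begin{equation}\label{eq:shifts}
|a|\le3m,\qquad\re\ip ay\le-\theta+2\eta.
\end{equation}
By \eqref{eq:unit}, a unit vector $f$ in such a space satisfies
$e^{\theta-3\eta}\|j_yf\|_i\le2\sqrt r\,e^{-\eta}\le1$. By
Lemma~\ref{lem:light}(i), these spaces are $s$-light for
$N_{i,\theta-3\eta}$. By Lemma~\ref{lem:light}(ii), the minimum
$F_i(\theta-3\eta)$ is attained at a space $V$ that contains all of them.

For each of the basis vectors $e_p=u^\g j_yf$ with $|\g|\le Cb$, put
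\[
\Pi=\prod_j\big(H(e^{z_j-y_j}-1)\big)^{\g_j},\qquad
f_p=e^{-\eta}X^{a_0}Q\,\Pi f.
\]
All exponents occurring in $X^{a_0}Q\,\Pi$ satisfy \eqref{eq:shifts}, so
$f_p\in V$. On the torus $|\Pi|\le(CH)^{Cb}\le e^\eta$, so $\|f_p\|_Q\le1$.
Moreover,
\[
j_yf_p=e^{5\eta}e^{\ip{a_0}y}Ee_p,
\]
where $E$ is an average of elements $E_a$ with $|a|\le2m$. By \eqref{eq:unit},
$\|Ee_p-e_p\|_i\le1/(2\sqrt r)$. Hence for any complex numbers $c_p$,
\[
\Big\|j_y\sum c_pf_p\Big\|_i\ge\frac{e^{5\eta-\theta}}2\Big(\sum|c_p|^2\Big)^{1/2}
\ge e^{4\eta-\theta}\Big\|\sum c_pf_p\Big\|_Q.
\]
So the map $j_y:(V,\|\cdot\|_Q)\to(\cH,\|\cdot\|_i)$ has at least $r/2$
singular values that are at least $e^{4\eta-\theta}$. By \eqref{eq:sing},
\[
h_{N_{i,\theta-3\eta}}(V)-h_{N_{i,\theta-4\eta}}(V)
\ge\frac r2\Big(\eta-\frac{\log2}2\Big).
\]
This proves \eqref{eq:gain}.

If $\Lambda=i\R$, we use \eqref{eq:gain} once, with $a_0=0$, and put $L=1$.
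Otherwise some coordinate of $y$ satisfies $c\le|\re y_j|\le C$. Multiples of
the $j$th basis vector then provide $L\ge\kappa/(2\eta)$ values
$\theta\in[0,\kappa]$ at mutual distances at least $\eta$, all with
$|a_0|\le C\kappa\le m$. In both cases
\[
F_i(\kappa)-F_i(-\kappa)\ge Lr\eta/4,\qquad L|S|\ge cD^{d-1}\kappa/\eta.
\]

Suppose that there are $n$ regular levels. We add the last inequality for
$F_i$ over at least $n/2$ of them of the same parity. By \eqref{eq:order} and
\eqref{eq:range}, and since $|\Omega|\le Clm^{d-1}$ and $D\ge m/(2\eta)$,
\[
n\le\frac{C|\Omega|}{rL|S|}
\le\frac{Cl\eta^d}{\kappa^2b^{d-1}}
\le\frac{Clb\log^{2d}k}{\kappa^2}
\le Ctk^{-2\a}\log^{2d}k\le tk^{-\a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:rare}]
We count the chains $J_0\supset\cdots\supset J_I$ of squares that contain a
centre $y$ of our class. There are at most $Ce^{2\e t}$ choices of $J_0$, and
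at most $2^I$ choices for the set of levels at which $y$ is regular. If $y$ is
regular at level $i$, there are $R^2$ choices of $J_{i+1}$ in $J_i$. If it is
not, then $y$ is within $\rho_{i+1}$ of $Z_{J_i}$, and there are at most $k^C$
choices.

We have $I\le Ct/\log^2k$. By Lemma~\ref{lem:few}, the number of chains is
therefore at most
\[
Ce^{2\e t}\cdot2^I\cdot k^{CI}\cdot R^{2tk^{-\a}}=e^{2\e t+o(t)}.
\]
A square of level $I$ has side at most $Re^{-(1-\e)t}$, so it contains at most
$e^{2\e t+o(t)}$ points of the grid. This proves \eqref{eq:goal}. Multiplying
by the number of classes found in Section~\ref{sec:line}, we see that there
are at most $e^{(\nu(d-1)+5\e)t}$ centres when $k_0$ is large.
\end{proof}

\end{document}
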